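\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\newtheorem{result}{Result}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{{\bf T}}
\newcommand{\e}{{\bf e}}
\begin{document}
\title{\bf Exact Acoustic Analogue of Transverse Gravitational Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct exact irrotational flows in which sound propagates as a massless scalar field does in a plane gravitational wave solving the full vacuum Einstein equations. The wave is transverse, has helicity $\pm2$ and carries two independently prescribed polarisations. Neither a small amplitude nor a long wavelength is assumed. The flows are steady and everywhere sonic. They exist in a Chaplygin gas without external force, and in a Bose Einstein condensate with tunable interaction. The acoustic metric is conformal to the metric of the wave, and the conformal factor is removed exactly from the equation of sound by rescaling the field. One flow covers a stretch of the wave whose length is limited by a Sturm condition; for rotating polarisation we show that no steady flow holding the wave at rest can cover more. We also obtain a radiative acoustic metric which is itself Ricci flat, and acoustic metrics of Petrov types N, III and II in a polytropic gas.
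\end{abstract}

\section{Introduction}
Gravitational waves are now observed directly \cite{ligo}, and it is natural to ask whether their geometry can be reproduced in a fluid. Unruh \cite{unruh} showed that sound on an irrotational barotropic flow obeys the wave equation of a Lorentzian metric, and many black hole and cosmological geometries have been modelled in this way \cite{blv}. Gravitational waves are harder to model. The spatial part of an acoustic metric is isotropic, whereas a gravitational wave stretches one transverse direction and squeezes the other.

Datta \cite{datta} found that a weakly nonlinear sound wave in a static medium produces a perturbation of the acoustic metric which satisfies a wave equation. As he points out, this perturbation is longitudinal and lacks the helicity $\pm2$ of a real gravitational wave. Datta and Fischer \cite{df} extended it to nonlinear simple waves with memory, which are again longitudinal. Hartley et al.\ \cite{hartley} reproduced both polarisations in a condensate, up to a conformal factor, to first order in the amplitude and in a region much smaller than the wavelength. Coviello et al.\ \cite{cov} restored the dependence on the direction of propagation, still to first order and for transverse sizes much smaller than the wavelength. Baak, Datta and Fischer \cite{bdf} examined the Weyl tensors of a range of acoustic metrics and found only Petrov types O, D and I. They proved that no other type occurs for incompressible backgrounds or for quasi-one-dimensional flows. A plane gravitational wave is of type N.

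Here we remove both the weak field and the long wavelength approximation. We use flows whose speed equals the sound speed at every point and whose potential surfaces are planes, such as a sonic flow along a bent pipe. We show that the Weyl curvature of such a flow is that of a vacuum plane wave, with a profile proportional to the \emph{square} of the complex curvature of the streamlines. To our knowledge these are the first exact fluid analogues of transverse gravitational waves.

Several of our tools are known. These are the conformal rescaling of plane waves \cite{brink,exact}, the parallel frame and complex curvature of a space curve \cite{bishop,hasimoto}, the embedding of plane waves in flat spaces \cite{collinson}, and the light cone embedding which relates the Chaplygin gas to branes \cite{bh,jackiw}. The closest geometric idea is due to Ja\'en and Molina \cite{jm}, who tilt the time slices of a linearised wave by an amount of the order of the square root of its amplitude. Their slices are not flat, and their metric needs a potential which an acoustic metric does not have.

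\section{Acoustic metric and plane gravitational waves}
We use units in which a reference length, speed and density are unity. An inviscid flow with velocity ${\bf v}=\nabla\phi$, enthalpy $\mathfrak h$ and external potential $U$ obeys
\begin{equation}\label{fluid}
\partial_t\rho+\nabla\cdot(\rho{\bf v})=0,\qquad
\partial_t\phi+\tfrac12{\bf v}^2+\mathfrak h+U={\rm const},
\end{equation}
and its sound speed is given by $c_s^2=\rho\,\partial\mathfrak h/\partial\rho$. A linear perturbation $\phi_1$ of the velocity potential satisfies \cite{unruh,blv}
\begin{equation}\label{ac}
\square_g\phi_1=0,\qquad g=\frac{\rho}{c_s}\,\hat g,\qquad
\hat g=-c_s^2dt^2+(d{\bf r}-{\bf v}\,dt)^2 .
\end{equation}
The metric we want to reproduce is the vacuum plane wave \cite{exact},
\begin{equation}\label{G}
G=-2\,du\,dV+A_{ab}(u)\,x^ax^b\,du^2+dx^adx^a ,
\end{equation}
where $a,b=1,2$, repeated indices are summed, and $A_{ab}$ is smooth, symmetric and traceless. The two polarisations are the real and imaginary parts of the profile
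\begin{equation}
\A(u)=A_{11}+iA_{12}.
\end{equation}
A prime will denote $d/du$. For a weak wave, $\A=\frac12(h_++ih_\times)''$ in terms of the usual strains.

We first explain why first order perturbations of a uniform static medium cannot give (\ref{G}). Let $c_s=1+\delta c$ and ${\bf v}=\nabla\delta\phi$, and put $\tilde t=t+\delta\phi$. To first order,
\begin{equation}
\hat g=-(1+2\,\delta c-2\,\partial_t\delta\phi)\,d\tilde t^{\,2}+d{\bf r}^2 .
\end{equation}
The surfaces of constant $\tilde t$ have no extrinsic curvature, so the magnetic part of the Weyl tensor vanishes by the Codazzi equation, as it does for scalar perturbations in cosmology. In a type N field the electric and magnetic parts have equal magnitude for every observer. Hence no choice of external potential or equation of state gives the curvature of a plane wave at first order. This is the linear version of the obstruction found in \cite{bdf}.

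We therefore work with exact solutions. We call a steady flow \emph{sonic} if $|{\bf v}|=c_s$ everywhere. For such a flow the $dt^2$ term in (\ref{ac}) cancels and
\begin{equation}\label{sonic}
\hat g=-2\,d\phi\,dt+d{\bf r}^2 .
\end{equation}
Now $\partial_t$ is a null Killing vector, like $\partial_V$ in (\ref{G}). A wave running upstream at the speed of sound is at rest in the laboratory, so a steady flow can represent a travelling wave.

\section{Chaplygin gas}
We begin with the fluid for which no external force is needed. The Chaplygin gas has
\begin{equation}
p=p_0-\frac{Z^2}{\rho},\qquad c_s=\frac Z\rho,\qquad \mathfrak h=-\tfrac12c_s^2 ,
\end{equation}
where $Z>0$ is its constant acoustic impedance. We set $U=0$.

\subsection{Flows with plane potential surfaces}
Let $\alpha,\beta_1,\beta_2$ be arbitrary smooth functions of a parameter $\sigma$, and let a dot denote $d/d\sigma$. We define a right handed orthonormal frame $(\e_1,\e_2,\T)$ and a curve ${\bf X}$ by
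\begin{equation}\label{frame}
\dot\e_a=\beta_a\T,\qquad \dot\T=-\beta_a\e_a,\qquad \dot{\bf X}=\alpha\T .
\end{equation}
Writing ${\bf r}={\bf X}(\sigma)+y^a\e_a(\sigma)$, we get
\begin{equation}\label{dr}
d{\bf r}=N\,\T\,d\sigma+\e_a\,dy^a,\qquad N=\alpha+\beta_ay^a .
\end{equation}
On any domain where $N>0$ and this map is one to one, $(\sigma,y^a)$ are orthogonal coordinates and $\nabla=N^{-1}\T\,\partial_\sigma+\e_a\,\partial/\partial y^a$. The surfaces of constant $\sigma$ are planes. We take
\begin{equation}\label{flow}
\phi=\sigma,\qquad {\bf v}=\frac{\T}{N},\qquad \rho=ZN,\qquad c_s=\frac1N .
\end{equation}
Then
\begin{equation}
\nabla\cdot(\rho{\bf v})=\frac ZN\,\T\cdot\dot\T=0,\qquad \tfrac12{\bf v}^2+\mathfrak h=0 ,
\end{equation}
so (\ref{flow}) is an exact sonic solution of (\ref{fluid}). Its streamlines are the curves $y^a={\rm const}$, and their curvature vector is $-\beta_a\e_a/N$. Any tube of streamlines can be replaced by a rigid pipe. From (\ref{sonic}) and (\ref{dr}),
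\begin{equation}\label{gN}
\hat g=-2\,d\sigma\,dt+(\alpha+\beta_ay^a)^2d\sigma^2+dy^ady^a,\qquad g=ZN^2\hat g .
\end{equation}

\subsection{The emergent gravitational wave}\label{emerge}
Let the profile $\A$ be given on a compact interval $I=[u_0,u_1]$. We make two assumptions, which are discussed in section \ref{extent}.
\begin{enumerate}
\item[(i)] There are smooth real functions $b_1,b_2$ with $\A=\frac12(b_1+ib_2)^2$.
\item[(ii)] There is a solution $w$, positive on $I$, of
\begin{equation}\label{sturm}
w''+|\A|\,w=0 .
\end{equation}
\end{enumerate}
In components, (i) reads
\begin{equation}\label{rankone}
A_{ab}=b_ab_b-|\A|\,\delta_{ab} .
\end{equation}
We choose a smooth function $D(\sigma)$, to be fixed later, and define the flow by
\begin{equation}\label{data}
\sigma=\int_{u_0}^u\frac{du}{w^2},\qquad \beta_a=w^2b_a,\qquad \ddot\eta^a=D\beta_a,\qquad \alpha=D-\beta_a\eta^a .
\end{equation}
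Two changes of coordinates now lead from (\ref{gN}) to (\ref{G}). The first is
\begin{equation}
y^a=\eta^a+\xi^a,\qquad t=\bar t+\dot\eta^a\xi^a+\tfrac12\int\left(D^2+\dot\eta^a\dot\eta^a\right)d\sigma .
\end{equation}
Since $N=D+\beta_a\xi^a$, the three terms of $\hat g$ become
\begin{align*}
-2\,d\sigma\,dt&=-2\,d\sigma\,d\bar t-2\dot\eta^a\,d\xi^ad\sigma-\left(2D\beta_a\xi^a+D^2+\dot\eta^a\dot\eta^a\right)d\sigma^2,\\
N^2d\sigma^2&=\left(D^2+2D\beta_a\xi^a+(\beta_a\xi^a)^2\right)d\sigma^2,\\
dy^ady^a&=d\xi^ad\xi^a+2\dot\eta^a\,d\xi^ad\sigma+\dot\eta^a\dot\eta^a\,d\sigma^2 .
\end{align*}
Adding them,
\begin{equation}\label{gxi}
\hat g=-2\,d\sigma\,d\bar t+(\beta_a\xi^a)^2d\sigma^2+d\xi^ad\xi^a .
\end{equation}
The second change is
\begin{equation}\label{second}
d\sigma=\frac{du}{w^2},\qquad \xi^a=\frac{x^a}{w},\qquad \bar t=V-\frac{w'}{2w}\,x^ax^a .
\end{equation}
With $q=w'/w$, it gives
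\begin{align*}
-2w^2d\sigma\,d\bar t&=-2\,du\,dV+2q\,x^adx^a\,du+q'\,x^ax^a\,du^2,\\
w^2(\beta_a\xi^a)^2d\sigma^2&=(b_ax^a)^2du^2,\\
w^2d\xi^ad\xi^a&=dx^adx^a-2q\,x^adx^a\,du+q^2\,x^ax^a\,du^2 .
\end{align*}
We have $q'+q^2=w''/w=-|\A|$. By (\ref{rankone}) the sum of the three lines is the vacuum wave (\ref{G}), that is, $w^2\hat g=G$. Therefore
\begin{equation}\label{main}
g=Z\,\Theta^2\,G,\qquad \Theta=\frac Nw=\frac Dw+b_a(u)\,x^a .
\end{equation}

The calculation can also be read in the other direction. Given any $\alpha$ and $\beta_a$, we solve the linear equations $\ddot\eta^a=(\alpha+\beta_b\eta^b)\beta_a$ and
\begin{equation}\label{W}
\ddot W=\tfrac12\beta_a\beta_a\,W ,
\end{equation}
with $W=1$ and $\dot W=0$ at one point, so that $W\geq1$ everywhere. We put $w=1/W$ and $du=w^2d\sigma$. Then $\ddot W=-w^2w''$, and (\ref{W}) is (\ref{sturm}) for the profile
\begin{equation}\label{square}
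\A=\tfrac12W^4(\beta_1+i\beta_2)^2 .
\end{equation}
Hence the acoustic metric of every flow (\ref{flow}) has the form (\ref{main}).

\subsection{Propagation of sound}\label{sound}
A conformal factor usually spoils an analogy beyond ray acoustics, because the equation $\square_g\phi_1=0$ is not conformally invariant. Here it does not. For any function $\chi$, with derivatives taken in the metric $G$,
\begin{equation}
Z\,\Theta^4\,\square_g\!\left(\frac\chi\Theta\right)
=\nabla^\mu\left(\Theta\nabla_\mu\chi-\chi\nabla_\mu\Theta\right)
=\Theta\,\square_G\chi-\chi\,\square_G\Theta ,
\end{equation}
where
\begin{equation}
\square_G=-2\,\partial_u\partial_V-A_{ab}x^ax^b\,\partial_V^2+\frac{\partial^2}{\partial x^a\partial x^a} .
\end{equation}
The function $\Theta$ in (\ref{main}) is independent of $V$ and of first degree in $x^a$, so $\square_G\Theta=0$. Hence
\begin{equation}\label{equiv}
\square_g\phi_1=0\quad\Longleftrightarrow\quad\square_G(\Theta\phi_1)=0 .
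\end{equation}
This holds at every wavelength of sound. For two solutions $\chi=\Theta\phi_1$ and $\tilde\chi=\Theta\tilde\phi_1$, the derivatives of $\Theta$ cancel in $\chi^*\nabla\tilde\chi-\tilde\chi\nabla\chi^*$. The Klein-Gordon current densities of the two problems therefore agree up to the constant $Z$, and the correspondence also preserves the canonical structure used to quantise sound.

\subsection{Extent of the simulated region}\label{extent}
It remains to check that the flow fits in ordinary space without overlapping itself. Suppose we want to cover $u\in I$, $|x|\leq R$. The laboratory position is
\begin{equation}\label{map}
{\bf r}={\bf Y}+\frac{x^a}{w}\,\e_a,\qquad {\bf Y}={\bf X}+\eta^a\e_a,\qquad \dot{\bf Y}=D\,\T+\dot\eta^a\e_a .
\end{equation}
Let $B=\max|\beta|$. We take $D=Ce^{\Lambda\sigma}$ with $C>0$ and $\Lambda>4B$, and impose $\eta^a=\dot\eta^a=0$ and ${\bf Y}=C\,\T/\Lambda$ at $\sigma=0$. Integrating (\ref{data}) gives $|\dot\eta|\leq BD/\Lambda$. The derivative of ${\bf Y}-D\,\T/\Lambda$ is $(\dot\eta^a+D\beta_a/\Lambda)\,\e_a$, whose length is at most $2BD/\Lambda$. Thus
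\begin{equation}
\left|\frac{\dot{\bf Y}}{D}-\T\right|<\frac14,\qquad \left|\frac{\Lambda{\bf Y}}{D}-\T\right|<\frac12 .
\end{equation}
It follows that ${\bf Y}\cdot\dot{\bf Y}>0$, so $|{\bf Y}|$ increases strictly and the curve ${\bf Y}$ does not meet itself.

For $C=1$ the map (\ref{map}) is therefore one to one on the compact set $x=0$, and its Jacobian is nonzero there because $\dot{\bf Y}\cdot\T=D$. So it is an embedding on $|x|\leq\epsilon$ for some $\epsilon>0$. The map for general $C$ is $C$ times this map evaluated at $x/C$, and is an embedding on $|x|\leq C\epsilon$. For large $C$ this includes $|x|\leq R$, and $N=D+w\,b_ax^a$ is positive there. We have proved the following.

\begin{result}\label{r1}
Let the vacuum plane wave (\ref{G}) satisfy (i) and (ii) on $I$, and let $R>0$. There is a smooth, steady, irrotational, force free flow of the Chaplygin gas whose spacetime is mapped diffeomorphically onto the region $u\in I$, $|x|\leq R$, $V\in\mathbb R$, with $\partial_t=\partial_V$ and $g=Z\Theta^2G$. A function $\phi_1$ is a sound field on this flow if and only if $\Theta\phi_1$ is a massless scalar field on the gravitational wave.
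\end{result}

Condition (i) holds whenever $\A$ has no zero, as for every elliptically or circularly polarised monochromatic wave. This is the generic case. The image of a smooth profile has zero area in the complex plane, so subtracting almost any small constant removes all its zeros. Linearly polarised waves, whose profiles typically pass through zero, are treated in section \ref{radial}.

By Sturm comparison with a cosine, condition (ii) holds whenever
\begin{equation}
(u_1-u_0)^2\max|\A|<\pi^2 .
\end{equation}
A wave of any amplitude and finite duration is therefore covered by finitely many overlapping stretches, each satisfying (ii). For a weak monochromatic wave of peak strain $h$, a single flow holds any number of cycles below $(2h)^{-1/2}$. We show in the Appendix that (ii) is also necessary when the polarisation rotates.

\subsection{Implications in nonlinear acoustics}
A rotation of the axes $\e_a$ about the direction of propagation multiplies $\beta_1+i\beta_2$ by a phase $e^{i\vartheta}$. By (\ref{square}) it multiplies $\A$ by $e^{2i\vartheta}$. This is the helicity $\pm2$ which is absent from the longitudinal analogue \cite{datta}.

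The transverse action of the wave can be seen with sound rays. Along a ray which is not at rest in the laboratory, $\sigma$ is an affine parameter of $\hat g$, and (\ref{gN}) gives $\ddot y^a=N\beta_a$. The separation of two rays thus obeys $\Delta\ddot y^a=\beta_a\beta_b\Delta y^b$, even when it is finite. For $\Delta x^a=w\,\Delta y^a$ this becomes
\begin{equation}
(\Delta x^a)''=A_{ab}\,\Delta x^b ,
\end{equation}
the geodesic deviation equation of the gravitational wave. A ring of rays is deformed into an ellipse in the same way as a ring of test particles.

To compare with perturbations of a static medium, let $\alpha=1$ and $\beta_a=-\dot f_a$ with $f_a$ small, and let the mean flow be along $z$. Then $\T=(f_1,f_2,1)$ to first order, and $({\bf r}-{\bf X})\cdot\T=0$ gives $\phi=z+f_a(z)\,r^a$. In the rest frame of the mean flow, with $\tilde z=z-t$, we have to leading order
\begin{equation}
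\delta\phi=f_a(\tilde z+t)\,r^a,\qquad \A=\tfrac12(\dot f_1+i\dot f_2)^2 .
\end{equation}
Our solution is thus a nonlinear sound wave travelling through a medium at rest. Its first order velocity field has the form used in \cite{cov}, but its radiative curvature is of second order in the velocity. This is how it avoids the obstruction of section 2.

As an exact example we take $\alpha=1$ and $\beta_1+i\beta_2=-\kappa e^{i\tau\sigma}$. This is the flow through a pipe whose axis is a helix of curvature $\kappa$ and torsion $\tau$. Here $W=\cosh(\kappa\sigma/\sqrt2)$, and
\begin{equation}
u=\frac{\sqrt2}{\kappa}\tanh\frac{\kappa\sigma}{\sqrt2},\qquad
\A=\frac{\kappa^2}{2}\cosh^4\!\left(\frac{\kappa\sigma}{\sqrt2}\right)e^{2i\tau\sigma}.
\end{equation}
For $\kappa|\sigma|\ll1$ and $\kappa\ll\tau$, this is a circularly polarised wave of wavelength $\pi/\tau$ and strain $\kappa^2/4\tau^2$. The handedness of the pipe fixes the sign of the helicity.

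\section{Bose Einstein condensate with tunable interaction}
In the hydrodynamic regime, a condensate of atoms of unit mass obeys (\ref{fluid}) with $\mathfrak h=g_c\rho$ and $c_s^2=g_c\rho$ \cite{blv}. As in \cite{hartley}, we suppose that the coupling $g_c$ can be made to depend on position by means of a Feshbach resonance. Any steady $\rho>0$ and ${\bf v}=\nabla\phi\neq0$ satisfying the continuity equation then form a sonic solution, provided that
\begin{equation}\label{bec}
g_c=\frac{{\bf v}^2}{\rho},\qquad U=\mu-\tfrac32{\bf v}^2 ,
\end{equation}
where $\mu$ is the chemical potential. If $\hbar^2\nabla^2\sqrt\rho/(2\sqrt\rho)$ is added to $U$, the quantum pressure is cancelled and this background solves the full Gross-Pitaevskii equation.

\subsection{General polarisation}
For the flow (\ref{flow}), equation (\ref{bec}) gives
\begin{equation}
g_c=\frac{1}{ZN^3},\qquad U=\mu-\frac{3}{2N^2}.
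\end{equation}
The fields $\rho$, ${\bf v}$ and $c_s$ are the same as in section 3. Hence Result \ref{r1} holds for hydrodynamic phonons in a condensate with these static control fields.

\subsection{Linear polarisation}\label{radial}
Let $\A$ be real and smooth, with any number of zeros, and let it satisfy (ii). We define $P$ and $Q$ by
\begin{align*}
P''&=\A P, & P(u_0)&=w(u_0), & P'(u_0)&=w'(u_0)+1,\\
Q''&=-\A Q, & Q(u_1)&=w(u_1), & Q'(u_1)&=w'(u_1)-1 .
\end{align*}
Then
\begin{equation}
(P'w-Pw')'=(|\A|+\A)Pw,\qquad (Q'w-Qw')'=(|\A|-\A)Qw .
\end{equation}
The first Wronskian is positive at $u_0$ and cannot decrease while $P>0$. So $P/w$ increases, and $P$ stays positive on $I$. The second is negative at $u_1$, and the same argument run backwards shows that $Q/w$ is positive and decreasing on $I$. Thus $P'/P>w'/w>Q'/Q$, and
\begin{equation}
S=P'Q-PQ'>0\quad\hbox{on }I .
\end{equation}
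The usual substitution $x^1=P\theta$, $x^2=Qz$, $V=\bar V+\frac12(PP'\theta^2+QQ'z^2)$ brings (\ref{G}) to the Rosen form $G=-2\,du\,d\bar V+P^2d\theta^2+Q^2dz^2$. We now put
\begin{equation}
r=\frac PQ,\qquad \phi=\int\frac{du}{Q^2},\qquad t=\bar V+\tfrac12\int S^2d\phi .
\end{equation}
Since $dr=S\,d\phi$, the function $r$ is a good coordinate, and
\begin{equation}
G=Q^2\left(-2\,d\phi\,dt+dr^2+r^2d\theta^2+dz^2\right).
\end{equation}
The bracket is (\ref{sonic}) for a radial flow in cylindrical coordinates. We take
\begin{equation}
v_r=c_s=\frac1S,\qquad \rho=\frac Sr,\qquad\hbox{so that}\qquad g=\frac{S^2}{PQ}\,G .
\end{equation}
The continuity equation holds because $r\rho v_r=1$. Multiplying $P$ by a large constant makes $|x^1|\leq R$ correspond to part of the range $|\theta|<\pi$, so the flow does not overlap itself. The factor $\Theta=S/\sqrt{PQ}$ depends only on $u$, so $\square_G\Theta=0$ and (\ref{equiv}) holds again. We conclude:

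\begin{result}
Let a vacuum plane wave satisfy (ii), and let it either satisfy (i) or have a fixed linear polarisation. For every $R$, the region $u\in I$, $|x|\leq R$ is reproduced by a smooth steady flow of a condensate with the control fields (\ref{bec}). The acoustic metric is conformal to $G$, and sound obeys (\ref{equiv}).
\end{result}

\subsection{A Ricci flat acoustic metric}
There is also a flow for which the conformal factor is absent altogether. In cylindrical coordinates, with $r>0$ and $|\theta|<\pi$, we take the azimuthal flow
\begin{equation}\label{rf}
v_\theta=c_s=\frac{e^{\theta^2/4}}{r},\qquad \rho=\frac{e^{-\theta^2/4}}{r}.
\end{equation}
It has the potential $\sigma=\int e^{\theta^2/4}d\theta$, and it conserves mass because $\rho v_\theta$ is independent of $\theta$. Its metric $\hat g$ is that of (\ref{gN}) with $y^a=(r,z)$, $\alpha=\beta_2=0$ and $\beta_1=e^{-\theta^2/4}$. The function $W=e^{\theta^2/4}$ has $\dot W=\theta/2$ and $\ddot W=1/(2W)$, so it solves (\ref{W}). Since $\rho/c_s=W^{-2}=w^2$, we find
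\begin{equation}
g=w^2\hat g=G,\qquad \A=\tfrac12e^{\theta^2/2}.
\end{equation}
Thus the acoustic metric of (\ref{rf}), including its conformal factor, is a curved plane wave solution of the vacuum Einstein equations.

\section{Polytropic gas}\label{poly}
We finally consider a gas with a fixed equation of state $p\propto\rho^\gamma$, $\gamma>1$. A condensate with constant coupling has $\gamma=2$. In a sonic flow $\rho\propto|\nabla\phi|^{s}$ with $s=2/(\gamma-1)$, and (\ref{fluid}) reduces to
\begin{equation}\label{plap}
\nabla\cdot\left(|\nabla\phi|^{s}\,\nabla\phi\right)=0,\qquad U={\rm const}-\tfrac12(1+s)|\nabla\phi|^2 .
\end{equation}

The curvature of a sonic flow is easily found, for any equation of state. The metric (\ref{sonic}) is induced on the hypersurface $\zeta=\phi({\bf r})$ of the flat five dimensional space with metric $-2\,d\zeta\,dt+d{\bf r}^2$. The normal $d\zeta-d\phi$ is spacelike, with length $c_s$. Up to sign, the second fundamental form is therefore $k_{ij}=\partial_i\partial_j\phi/c_s$, with no $t$ components. The Gauss equation gives
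\begin{equation}\label{gauss}
\hat R_{\mu\nu\lambda\kappa}=k_{\mu\lambda}k_{\nu\kappa}-k_{\mu\kappa}k_{\nu\lambda}.
\end{equation}
Let $\T={\bf v}/c_s$, and let $\e_1,\e_2$ be orthonormal vectors tangent to the potential surfaces. The vectors $l=\partial_t/c_s$, $n=\T+l/2$ and $m=(\e_1+i\e_2)/\sqrt2$ form a null tetrad of $\hat g$. Every contraction of (\ref{gauss}) with $l$ vanishes. The remaining components are determined by
\begin{align}
K&=\hat R_{1212}=k_{11}k_{22}-k_{12}^2,\nonumber\\
J_b&=\hat R_{anab}=k_{aa}k_{Tb}-k_{ab}k_{Ta},\label{KJM}\\
M_{ab}&=\hat R_{nanb}=k_{TT}k_{ab}-k_{Ta}k_{Tb}.\nonumber
\end{align}
The Ricci tensor has $\hat R_{ab}=K\delta_{ab}$ and $\hat R_{nb}=J_b$, and the scalar curvature is $2K$. Subtracting the traces, we obtain the Weyl scalars
\begin{equation}
\Psi_0=\Psi_1=0,\qquad \Psi_2=-\frac K6,\qquad \Psi_3=-\frac{J_1-iJ_2}{2\sqrt2},\qquad
\Psi_4=\frac{M_{11}-M_{22}-2iM_{12}}{2}.
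\end{equation}
The type is N if only $\Psi_4$ is nonzero, III if $\Psi_2=0$ and $\Psi_3\neq0$, and II if $\Psi_2\neq0$ and $3\Psi_2\Psi_4\neq2\Psi_3^2$ \cite{exact}. Each case occurs among the solutions of (\ref{plap}).

The line vortex $\phi=\theta$ solves (\ref{plap}). With $\e_1$ radial, the only nonzero component of $k$ is $k_{T1}=-1/r$. So $K=J_b=0$ and $\Psi_4=-1/(2r^2)$, and the type is N. The same vortex with constant sound speed is of type D \cite{bdf}.

In spherical coordinates with polar angle $\vartheta$, the potential $\phi(\vartheta)$ with $(d\phi/d\vartheta)^{1+s}\sin\vartheta=1$ solves (\ref{plap}). With $\e_1$ radial we have $k_{11}=k_{12}=k_{T2}=0$, $k_{22}=\cot\vartheta/r$ and $k_{T1}=-1/r$. So $K=0$ and $J_1=-\cot\vartheta/r^2$, and the type is III for $0<\vartheta<\pi/2$.

Equation (\ref{plap}) is analytic and elliptic where $\nabla\phi\neq0$. By the Cauchy-Kovalevskaya theorem it has a solution near the origin with the Cartesian data $\phi=\frac12x^2+y^2$ and $\partial_z\phi=1$ on $z=0$. At the origin $k_{11}=1$, $k_{22}=2$, $k_{12}=k_{Ta}=0$, and (\ref{plap}) gives $k_{TT}=-3/(1+s)$. So $\Psi_3=0$ and $\Psi_2\Psi_4\neq0$ there, and the type is II in a neighbourhood.

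\begin{result}
For every $\gamma>1$, a polytropic gas in a suitable external potential has steady irrotational flows whose acoustic metrics are of type N, of type III and of type II on open sets. Together with the examples of \cite{bdf}, acoustic metrics therefore realise all six Petrov types.
\end{result}

\section{Summary and conclusions}
An irrotational fluid can carry an exact analogue of a transverse gravitational wave. Sonic flows with plane potential surfaces reproduce vacuum plane waves with two freely prescribed polarisations, and sound on them obeys the scalar wave equation of the gravitational wave without approximation. The radiative curvature is quadratic in the bending of the streamlines, which is why first order treatments of a uniform medium do not find it.

The analogy has limits. It is kinematical: the waveform is set by the shape of the flow, and the fluid equations are not equivalent to the Einstein equations. A single flow covers only a stretch satisfying (ii). Profiles which have no smooth square root and are not linearly polarised are only approximated. A freely chosen waveform needs, in our construction, the Chaplygin equation of state or a tunable coupling. Equation (\ref{equiv}) concerns the interior of the flow, and walls add their own boundary conditions. We have not studied the stability of these flows. In a condensate, dispersion will matter near the healing length and for phonons which are almost at rest in the laboratory.

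\section*{Appendix}
\subsection*{Necessity of the Sturm condition}
Let $\A$ have no zero on $I$, and let $\arg\A$ be constant on no subinterval. Consider any smooth steady irrotational flow, with any equation of state and external potential. Suppose that its spacetime is identified with the region $u\in I$, $|x|\leq R$ in such a way that $\partial_t=\partial_V$ and $G=w^2\hat g$ for some positive function $w$.

Since $\partial_V$ is null, the flow is sonic. Contracting $G=w^2\hat g$ with $\partial_t$ gives $du=w^2d\phi$. Hence $dw\wedge du=0$, and $w$ depends on $u$ alone. We write $\sigma=\phi$ and apply (\ref{second}), now without assuming (\ref{sturm}). This gives
\begin{equation}\label{Ahat}
\hat g=-2\,d\sigma\,d\bar t+\hat A_{ab}\,\xi^a\xi^b\,d\sigma^2+d\xi^ad\xi^a,\qquad
\hat A_{ab}=w^4\left(A_{ab}-\frac{w''}{w}\,\delta_{ab}\right).
\end{equation}
The only independent curvature components of this metric are $\hat R_{\sigma a\sigma b}=-\hat A_{ab}$. The vectors $\e_a$ of section \ref{poly} differ from $\partial/\partial\xi^a$ by an orthogonal transformation and by multiples of $\partial_t$, and $d\sigma(n)=c_s$. Referring $\hat A$ to the basis $\e_a$ and comparing with (\ref{KJM}), we get
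\begin{equation}\label{cond}
K=0,\qquad J_b=0,\qquad M_{ab}=-c_s^2\hat A_{ab}.
\end{equation}

We claim that the tangential block $k_{ab}$ vanishes. Suppose instead that it is nonzero on an open set. Since $K=0$ it has rank one there, and we can choose $\e_a$ locally and smoothly so that $k_{12}=k_{22}=0$ and $k_{11}\neq0$. Then $J_2=k_{11}k_{T2}=0$ gives $k_{T2}=0$. So the Hessian $H=c_sk$ of $\phi$ satisfies
\begin{equation}\label{ker}
H(\e_2,\cdot)=0 .
\end{equation}
Also $M_{a2}=0$, so by (\ref{cond}) $\e_2$ is an eigenvector of $A$. Its angle $\psi$ with the $\xi^1$ axis is therefore $\frac12\arg\A$ modulo $\pi/2$, and depends only on $\sigma$.

In the metric (\ref{Ahat}) the vector $\partial_t$ is parallel, and the vectors $\partial/\partial\xi^a$ are parallel modulo $\partial_t$. The metric induced on $t={\rm const}$ is the Euclidean one. Hence, for any spatial vector ${\bf p}$, the ordinary directional derivative of $\e_2$ satisfies
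\begin{equation}
\e_1\cdot\partial_{\bf p}\e_2=\pm\dot\psi\;d\sigma({\bf p}),\qquad
\T\cdot\partial_{\bf p}\e_2=-k({\bf p},\e_2)=0 .
\end{equation}
Thus $\partial_{\e_1}\e_2=0$ and $\partial_{\T}\e_2=\pm c_s\dot\psi\,\e_1$. Differentiating (\ref{ker}) gives $(\partial_{\bf p}H)(\e_2,{\bf q})=-H(\partial_{\bf p}\e_2,{\bf q})$. The left side is a third derivative of $\phi$, so it is symmetric in ${\bf p}$ and ${\bf q}$. Taking ${\bf p}=\T$ and ${\bf q}=\e_1$, we find
\begin{equation}
\pm c_s^2\,\dot\psi\,k_{11}=H(\partial_{\T}\e_2,\e_1)=H(\partial_{\e_1}\e_2,\T)=0 .
\end{equation}
So $\arg\A$ is constant on an interval, contrary to our assumption.

Therefore $k_{ab}=0$ everywhere, and the potential surfaces are planes. Now (\ref{KJM}) and (\ref{cond}) give $c_s^2\hat A_{ab}=k_{Ta}k_{Tb}$, so the smaller eigenvalue of $\hat A$ is zero. By (\ref{Ahat}) this eigenvalue is $-w^4(|\A|+w''/w)$. Hence $w$ is a positive solution of (\ref{sturm}). Combining this with Result \ref{r1}, we have:

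\begin{result}
Let $\A$ have no zero on $I$, and let $\arg\A$ be constant on no subinterval. The region $u\in I$, $|x|\leq R$ of the wave (\ref{G}) is conformal to the acoustic spacetime of a steady irrotational flow, with $\partial_t=\partial_V$, if and only if (ii) holds. Every such flow is sonic and has plane potential surfaces.
\end{result}

\end{document}
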